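\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\bX}{\overline{\mathcal X}}
\newcommand{\cC}{\mathcal C}
\newcommand{\md}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\step}[2]{\medskip\noindent\textsc{\underline{Step #1:} #2.}\ }

\title{Hyperuniform random measures: Sum rules, cumulant bounds and a Lindeberg--Feller theorem}
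\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study asymptotic normality of linear statistics of stationary random measures with integrable cumulants. We show that decay of the structure factor at the origin forces multipole sum rules for the cumulants of every order. As a result, the central limit theorems of Krishnapur and Yogeshwaran hold without any of their higher-order cancellation hypotheses. They also extend to general random measures and to all real exponents, and for Sobolev statistics our moment condition is optimal. For point processes we prove a Lindeberg--Feller theorem for arbitrary sequences of square-integrable test functions. For zeros of the Gaussian entire function, it answers two questions of Nazarov and Sodin: all compactly supported Lipschitz statistics are asymptotically normal, and so are $\alpha$-H\"older statistics whose standard deviation is much larger than $L^{-\alpha}$.
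\end{abstract}

\tableofcontents

\section{Introduction}

Let $\X$ be a stationary random measure on $\R^d$ whose structure factor $S(\xi)$ is of order $|\xi|^{2s}$ near the origin, and write $f_L=f(\cdot/L)$. For smooth $f$, the variance of the linear statistic $\X(f_L)$ is of order $L^{d-2s}$. If the cumulant measures are integrable, every cumulant is $O(L^d)$, and a central limit theorem follows when $2s<d$; see \cite{MY,NS12,MBL} and the survey \cite{LR}. When $2s\ge d$ the variance does not grow and this argument fails. The Ginibre process ($d=2$, $s=1$) and the zeros of the Gaussian entire function, or G.E.F. ($d=s=2$), both lie in this regime. Their central limit theorems \cite{RV,ST,NS11} use the structure of the model, as do those for perturbed and decorated lattices \cite{Mas,FL}.

Krishnapur and Yogeshwaran \cite[Theorems 4.3 and 4.5]{KY} proved general central limit theorems for Sobolev and H\"older statistics of simple point processes in this regime. They assume that the truncated correlation functions satisfy
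\begin{equation}\label{e:KY}
\int_{\R^d}\rho_m^T(x_1,\dots,x_m)\,\md x_1=-(m-1)\rho_{m-1}^T(x_2,\dots,x_m)\quad\text{a.e., for all }m\ge2 .
\end{equation}
In the Sobolev case they also assume that a family of moments of each $\rho_m^T$ vanishes. Zhu and Guo \cite{ZG} recently proved \eqref{e:KY} for zeros of the G.E.F., and more generally for processes admitting cutoff functions whose statistics have variance tending to zero. Such cutoffs need not exist for a hyperuniform process, and the vanishing of moments remained a separate hypothesis. Our contributions are the following.

\begin{enumerate}
\item Sum rules of all orders follow from second-order information (Theorem \ref{t:sum}). In particular, for a point process with integrable truncated correlations, \eqref{e:KY} is equivalent to $S(0)=0$.

\item We prove central limit theorems for Sobolev and H\"older statistics with no higher-order cancellation hypothesis (Theorems \ref{t:sob} and \ref{t:hol}). They contain the two theorems of \cite{KY}. The number of spatial moments required in the Sobolev case cannot be lowered, for any $s\ge d/2$ (Example \ref{ex:sharp}).

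\item Our main result, Theorem \ref{t:LF}, treats arbitrary sequences $f_n\in L^2$. It shows that $\X(f_n)$ is asymptotically normal when a high-pass filter of $f_n$ satisfies Lindeberg's condition. For point processes the converse holds under Feller's negligibility condition, which cannot be omitted in general (Example \ref{ex:renewal}).

\item The H\"older theorems of \cite{NS11,KY} require a standard deviation of at least $L^{-\alpha+\eps}$. Under two-sided bounds on $S$, we remove the $\eps$ (Corollary \ref{c:sharp}). This settles the questions on $C^1$ and H\"older test functions in \cite[Section 1.4]{NS11}; see Example \ref{ex:gef}.
\end{enumerate}

Section \ref{s:prelim} fixes notation and Section \ref{s:sum} proves the sum rules. The central limit theorems, examples and remaining proofs are in Section \ref{s:clt}.

\subsection{Preliminaries on random measures}\label{s:prelim}

Test functions are real and Borel, and $\hat f(\xi)=\int f(x)e^{i\xi\cdot x}\md x$. Let $\X$ be a stationary random measure of intensity $\lambda$, with finite moments of all orders on bounded sets, and put $\bX(f)=\X(f)-\lambda\int f$. For $m\ge2$ and bounded compactly supported $f_i$, let $\Lambda_m(f_1,\dots,f_m)$ be the joint cumulant of $\bX(f_1),\dots,\bX(f_m)$. The cumulant measure $C_m$ and its reduced version $K_m$ (see \cite{DVJ}) are defined by
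\begin{equation}\label{e:Lam}
\Lambda_m(f_1,\dots,f_m)=\int\prod_{i\le m}f_i(x_i)\,C_m(\md x)=\int f_m(x)\int\prod_{i<m}f_i(x+z_i)\,K_m(\md z)\,\md x .
\end{equation}
Write $\langle z\rangle=1+|z|$ and $M_m(q)=\int\langle z\rangle^q\,|K_m|(\md z)$.

\medskip
\noindent\textbf{Throughout, $\X$ is Brillinger mixing, that is, $M_m(0)<\infty$ for every $m\ge2$.}
\medskip

By H\"older's inequality,
\begin{equation}\label{e:triv}
|\Lambda_m(f_1,\dots,f_m)|\le M_m(0)\prod_{i\le m}\|f_i\|_m .
\end{equation}
Hence $\bX$ extends continuously to $L^2$. On $L^2\cap L^\infty$ it has all moments, and \eqref{e:Lam} and \eqref{e:triv} remain valid. The \emph{structure factor} $S=\widehat K_2$ is bounded, continuous, even and non-negative, and
\[
\sigma^2(f):=\operatorname{Var}\bX(f)=(2\pi)^{-d}\int|\hat f|^2S,\qquad \sigma^2(f_L)=(2\pi)^{-d}L^d\int|\hat f(\xi)|^2S(\xi/L)\,\md\xi .
\]
We call $\X$ \emph{hyperuniform} if $S(0)=0$.

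By a \emph{point process} we mean a simple one with correlation functions of all orders. In that case \cite[Appendix A]{KY}
\begin{equation}\label{e:part}
\Lambda_m(f_1,\dots,f_m)=\sum_{\pi}\int\prod_{B\in\pi}\prod_{i\in B}f_i(x_B)\;\rho^T_{|\pi|}\big((x_B)_{B\in\pi}\big)\prod_{B\in\pi}\md x_B ,
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,m\}$. The terms live on disjoint diagonals. So $M_m(q)<\infty$ if and only if $\langle z\rangle^q\rho_\ell^T(z,0)$ is integrable for all $2\le\ell\le m$.

Let $\cC^0$ denote the bounded functions. For $\alpha>0$, let $\cC^\alpha$ consist of the functions with bounded derivatives up to order $r=\lceil\alpha\rceil-1$, those of order $r$ being $(\alpha-r)$-H\"older. Thus $\cC^1$ is the class of bounded Lipschitz functions.

We use three known facts. Marcinkiewicz's theorem says that if $e^P$ is a characteristic function and $P$ is a polynomial, then $\deg P\le2$. Cram\'er's theorem says that independent summands of a Gaussian variable are Gaussian. Both are in \cite{Luk}. The third fact is the following.

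\begin{lemma}[{Janson \cite[Theorem 1]{Jan}}]\label{l:jan}
Let $Y_n$ be centred, with all moments finite and $\operatorname{Var}Y_n\to\sigma^2$. If the $m$-th cumulant of $Y_n$ tends to $0$ for every sufficiently large $m$, then $Y_n\to N(0,\sigma^2)$ in distribution and in all moments.
\end{lemma}

\section{Sum rules for truncated correlations}\label{s:sum}

In this section we show that a single linear statistic with small variance forces cancellations in all the measures $K_m$.

\begin{theorem}[Multipole sum rules]\label{t:sum}
Let $r\ge0$ be an integer. Suppose that
\[\liminf_{L\to\infty}L^{2r-d}\sigma^2(f_L)=0\]
for some non-zero $f\in L^2$. Let $m\ge2$ and $M_m(r)<\infty$. Then for every polynomial $P$ of degree at most $r$ and every bounded Borel function $H$,
\begin{equation}\label{e:sum}
\int P(z_1)H(z_2,\dots,z_{m-1})\,K_m(\md z)=0 .
\end{equation}
\end{theorem}

By dominated convergence, the hypothesis holds for Schwartz $f$ if $S(\xi)=o(|\xi|^{2r})$ at the origin. By symmetry, any $z_i$ may play the role of $z_1$.

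\begin{corollary}\label{c:KY}
A Brillinger mixing point process satisfies \eqref{e:KY} if and only if it is hyperuniform.
\end{corollary}

For charged fluids, multipole sum rules are classically derived from the equilibrium equations; see \cite{Mar}. Zhu and Guo \cite{ZG} obtain \eqref{e:KY}, without stationarity, by applying the Cauchy--Schwarz inequality to a mixed cumulant. We apply it to all translates of that cumulant at once. This gains a factor of the volume and gives the next lemma, a form of the coherence inequality of time series analysis \cite{Bri}.

\begin{lemma}\label{l:coh}
Let $g_2,\dots,g_m$ be bounded and compactly supported. Let $\mu$ be the finite signed measure defined by $\int f\,\md\mu=\Lambda_m(f,g_2,\dots,g_m)$. Then $|\hat\mu|^2\le CS$ on $\R^d$, where $C$ depends on $\X$ and the $g_i$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:sum}]
Each measure $\mu$ of Lemma \ref{l:coh} satisfies $\int|x|^r|\mu|(\md x)<\infty$. Suppose it has a non-zero moment of degree $k\le r$, and take $k$ minimal. Then $L^k\hat\mu(\xi/L)$ converges pointwise to a non-zero polynomial $p(\xi)$. By Lemma \ref{l:coh} and Fatou's lemma,
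\[
\liminf_{L\to\infty}L^{2k-d}\sigma^2(f_L)\ge c\int|\hat f|^2|p|^2>0,
\]
which contradicts the hypothesis. Since products of functions determine a measure, it follows that
\begin{equation}\label{e:sumC}
\int x_1^\beta\,G(x_2,\dots,x_m)\,C_m(\md x)=0\qquad(|\beta|\le r)
\end{equation}
for all bounded compactly supported $G$. For compactly supported $H$, the left side of \eqref{e:sum} is the $C_m$-integral of
\[P(x_1-x_m)\,H(x_2-x_m,\dots,x_{m-1}-x_m)\,\one_{[0,1]^d}(x_m).\]
This is a finite sum of integrals of the form \eqref{e:sumC}. Dominated convergence gives general $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:KY}]
For $m=2$, \eqref{e:KY} says that $S(0)=0$. Conversely, if $S(0)=0$, use \eqref{e:sumC} with $\beta=0$ and $G$ supported on tuples of distinct points. In \eqref{e:part}, only the partition into singletons and the $m-1$ partitions whose only other block is a pair $\{1,i\}$ contribute. So $\int\rho_m^T\,\md x_1+(m-1)\rho_{m-1}^T$ integrates to zero against every such $G$.
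\end{proof}

\begin{proof}[Proof of Lemma \ref{l:coh}]
Put $Y_i(x)=\X(g_i(\cdot-x))$. By the formula for cumulants in terms of moments, the joint cumulant of $Y,Y_2(x),\dots,Y_m(x)$ equals $\E[YW_x]$, where
\[W_x=\sum_{I\subset\{2,\dots,m\}}c_I\prod_{i\in I}Y_i(x).\]
The constants $c_I$ depend neither on $Y$ nor on $x$. Taking $Y=1$ shows that the stationary field $W$ is centred.

Its covariance $c(x)=\E[W_0W_x]$ is integrable. Indeed, the covariance of $\prod_{I}Y_i(0)$ and $\prod_JY_j(x)$ is a sum of products of joint cumulants, over the partitions of $I\sqcup J$ in which some block meets both $I$ and $J$. All these cumulants are bounded in $x$, by \eqref{e:triv}. The cumulant of a block containing $i\in I$ and $j\in J$ is also integrable in $x$. To see this, bound all other functions in \eqref{e:Lam} by their suprema; the integral over $x$ is then at most $C\|g_i\|_1\|g_j\|_1$.

Now let $f,u$ be bounded and compactly supported. Since $\E[\bX(f)W_x]=\int f(x+y)\mu(\md y)$,
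\[
\Big|\int u(x)\int f(x+y)\,\mu(\md y)\,\md x\Big|^2\le\sigma^2(f)\operatorname{Var}\int u(x)W_x\,\md x\le\sigma^2(f)\,\|c\|_1\|u\|_2^2 .
\]
Duality and Plancherel's identity give $\int|\hat f|^2|\hat\mu|^2\le\|c\|_1\int|\hat f|^2S$. This extends to all real $f\in L^2$. As $|\hat\mu|^2$ and $S$ are even and continuous, the pointwise bound follows.
\end{proof}

\section{Central limit theorems for linear statistics}\label{s:clt}

We state the theorems in Section \ref{s:stat}, and give applications and counterexamples in Section \ref{s:ex}. Section \ref{s:cum} converts the sum rules into a bound on cumulants, from which the theorems are deduced in Section \ref{s:proofs}.

\subsection{The central limit theorems}\label{s:stat}

Fix a real number $s\ge0$ and set
\[q_m=d+m(s-d/2).\]

\begin{assumption}\label{a:H}
$S(\xi)=O(|\xi|^{2s})$ as $\xi\to0$. If $s\ge d/2$, then also $M_m(q_m)<\infty$ for all sufficiently large $m$.
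\end{assumption}

\begin{theorem}[CLT for Sobolev statistics]\label{t:sob}
Suppose that Assumption \ref{a:H} holds and that $L^{2s}S(\xi/L)\to S_0(\xi)$ for a.e.\ $\xi$. Then for every $f$ in the Sobolev space $H^s(\R^d)$,
\[
L^{s-d/2}\,\bX(f_L)\xrightarrow{\ d\ }N\Big(0,\ (2\pi)^{-d}\int|\hat f|^2S_0\Big).
\]
\end{theorem}

The next theorem makes no assumption on $S$.

\begin{theorem}[CLT for H\"older statistics]\label{t:hol}
Let $\alpha\ge0$ and suppose that $M_m(\alpha m)<\infty$ for all $m\ge2$. Let $f\in\cC^\alpha$ have compact support, and suppose that $\sigma(f_L)\ge L^{-\alpha+\eps}$ for some $\eps>0$ and all large $L$. Then $\bX(f_L)/\sigma(f_L)\xrightarrow{d}N(0,1)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item These theorems contain \cite[Theorems 4.3 and 4.5]{KY}. Under \eqref{e:KY}, $\rho_\ell^T$ is a multiple of a marginal of $\rho_m^T$ for $\ell\le m$, so the moment bounds assumed there for $\rho_m^T$ pass to $K_m$. In their Theorem 4.3, $s=k$ is an integer and moments of order $d_m>q_m$ are assumed for large $m$. Then $S_0$ is the Taylor polynomial of $S$ of degree $2k$, and our limiting variance is their $Q_{2k}(f,f)$.

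\item Dropping the vanishing-moment hypothesis \cite[(4.8)]{KY} is a substantial gain. If $2k\ge d+2$, their theorem needs $d_m>m$ for all large $m$. Take $\tau\equiv1$ and unit multi-indices in that hypothesis. With \eqref{e:KY}, it gives $\int z^\beta\rho_2^T(z,0)\md z=0$ for $|\beta|=m$, so the Taylor series of $S$ terminates. This is impossible if $\rho_2^T$ decays exponentially, since $S$ is then analytic, bounded and non-constant. In particular the hypothesis fails for zeros of the G.E.F. (The verification in \cite[Example 4.10]{KY} integrates by parts a formula that is valid only off the diagonals.)

\item For point processes with $s>d/2$, Assumption \ref{a:H} requires all polynomial moments of the $\rho_\ell^T$, as do the hypotheses of \cite{KY}. The optimality of $q_m$ is proved in the class of random measures.
\end{enumerate}
\end{remark}

We now turn to arbitrary test functions. Define
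\[
\|f\|_*^2=(2\pi)^{-d}\int|\hat f(\xi)|^2\min(1,|\xi|)^{2s}\,\md\xi .
\]
Let $\tau$ be the uniform probability density on the ball $B(0,1)$. Fix any integer $N\ge\max(1,s/2)$ and put
\[
Df=(\delta_0-\tau)^{*N}*f .
\]
For $s\le2$ we may take $N=1$, and then $Df(x)$ is $f(x)$ minus the mean of $f$ over $B(x,1)$. Since $1-\hat\tau(\xi)\asymp\min(1,|\xi|)^2$, we have $\|Df\|_2\le C\|f\|_*$. For a sequence $g_n=Df_n$, the Lindeberg and Feller conditions are
\begin{gather}
\int_{\{|g_n|>\eps\}}g_n^2\to0\quad\text{for every }\eps>0,\tag{L}\label{L}\\
\sup_{x\in\R^d}\int_{B(x,1)}g_n^2\to0 .\tag{F}\label{F}
\end{gather}

\begin{theorem}[Lindeberg--Feller theorem]\label{t:LF}
Suppose that Assumption \ref{a:H} holds. Let $f_n\in L^2$ satisfy $\sup_n\|f_n\|_*<\infty$ and $\sigma^2(f_n)\to\sigma^2$, and put $g_n=Df_n$.
\begin{enumerate}
\item If \eqref{L} holds, then \eqref{F} holds and $\bX(f_n)\xrightarrow{d}N(0,\sigma^2)$.
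\item If $\X$ is a point process and \eqref{F} holds, then for every real $t$,
\begin{equation}\label{e:acc}
\E e^{it\bX(f_n)}-\exp\Big(-\frac{t^2}2\sigma^2(f_n)+\lambda\int\Psi(tg_n)\Big)\to0,\qquad\Psi(y)=e^{iy}-1-iy+\frac{y^2}2 .
\end{equation}
\item If $\X$ is a point process with $\lambda>0$, then \eqref{L} holds if and only if \eqref{F} holds and $\bX(f_n)\xrightarrow{d}N(0,\sigma^2)$.
\end{enumerate}
\end{theorem}

The theorem is most useful when
\begin{equation}\label{e:two}
S(\xi)\asymp\min(1,|\xi|)^{2s}\quad\text{on }\R^d .
\end{equation}
Then $\|f\|_*\asymp\sigma(f)$, so it applies to \emph{every} sequence of non-zero functions in $L^2$, once each is divided by its standard deviation.

\begin{corollary}\label{c:sharp}
Suppose that Assumption \ref{a:H} and \eqref{e:two} hold, and let $f\in L^2$ be non-zero. Then $\bX(f_L)/\sigma(f_L)\xrightarrow{d}N(0,1)$ in each of the following cases.
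\begin{enumerate}
\item[(a)] $f\in\cC^\alpha$ for some $\alpha\ge0$, and $L^\alpha\sigma(f_L)\to\infty$.
\item[(b)] $s\ge d/2$ and $f\in\cC^{s-d/2}$.
\item[(c)] $f$ is in weak $L^p$ for some $2<p<\infty$, and $L^{-d/p}\sigma(f_L)\to\infty$.
\end{enumerate}
\end{corollary}

\subsection{Examples}\label{s:ex}

\begin{example}[Zeros of the G.E.F.]\label{ex:gef}
Here $S\asymp\min(1,|\xi|)^4$ by \cite[Theorem 1.1]{NS11}. The clustering estimates \cite[Theorems 1.3 and 1.4]{NS12} give $|\rho_m^T(x)|\le C_me^{-c_m\operatorname{diam}(x)^2}$; see also \cite[Lemma 3.2]{ZG}. So Assumption \ref{a:H} and \eqref{e:two} hold with $d=s=2$.

Nazarov and Sodin \cite[Section 1.4]{NS11} asked whether asymptotic normality holds for all compactly supported $C^1$ functions. They also asked whether $L^\alpha\sigma(f_L)\to\infty$ suffices for $\alpha$-H\"older functions. Parts (b) and (a) of Corollary \ref{c:sharp} answer both questions affirmatively, and (b) covers all Lipschitz functions in $L^2$. Both parts are sharp: for $0<\alpha<1$, a smooth cutoff of $|x|^\alpha$ has $\sigma(f_L)\asymp L^{-\alpha}$ and is not asymptotically normal \cite{NS11}. They further expected an extension to exponents $-1<\alpha<0$. Part (c) with $p=-2/\alpha$ gives one, for a class that allows the singularity $|x|^\alpha$.
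\end{example}

\begin{example}[Ginibre process]
Here $S(\xi)=\pi^{-1}(1-e^{-|\xi|^2/4})$, and $\rho_m^T$ is a signed sum of cyclic products of a kernel with Gaussian decay. So Assumption \ref{a:H} and \eqref{e:two} hold with $d=2$ and $s=1$. Theorem \ref{t:LF} thus gives one criterion covering both $H^1$ statistics, as in \cite{RV}, and bounded statistics with growing variance, as in \cite{Sos}.
\end{example}

\begin{example}[The exponent $q_m$ is optimal]\label{ex:sharp}
Let $s\ge d/2$. We construct $\X$ with $S(\xi)=c^2|\xi|^{2s}$ near $0$ and $M_m(q)<\infty$ for all $m\ge2$ and $q<q_m$, such that the conclusion of Theorem \ref{t:sob} fails for every non-zero $f\in L^1\cap H^s$.

Let $\eta(x)$ be the centred indicator that a unit Poisson process has no point in $B(x,1)$. This field is bounded and has finite range of dependence. Its spectral density $S_\eta$ is smooth, with $S_\eta(0)>0$. Choose an even real $\omega\in C_c^\infty(\R^d\setminus\{0\})$, supported where $S_\eta>0$, with $\sum_{j\in\Z}\omega(2^j\xi)^2=1$ for $\xi\ne0$. Define the Schwartz function $\phi$ by $\hat\phi=|\xi|^s\omega S_\eta^{-1/2}$. The field $Z=\phi*\eta$ is bounded, has spectral density $|\xi|^{2s}\omega^2$, and has rapidly decreasing cumulant functions. With independent copies $Z_j$ of $Z$ and a small $c>0$, put
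\[
\X(\md x)=\Big(1+c\sum_{j\ge0}2^{-j(s+d/2)}Z_j(2^{-j}x)\Big)\md x .
\]
Cumulants add over independent summands, so
\[
S(\xi)=c^2|\xi|^{2s}\sum_{j\ge0}\omega(2^j\xi)^2,\qquad M_m(q)\le C\sum_{j\ge0}2^{-jm(s+d/2)+jd(m-1)+jq}=C\sum_{j\ge0}2^{j(q-q_m)}
\]
for $q\ge0$. Given $f$, choose $i\in\Z$ such that $U=c\,2^{-i(s+d/2)}\int Z(2^{-i}y)f(y)\md y$ has positive variance. For $L=2^n$ with $n$ large, the term $j=n+i$ shows that $L^{s-d/2}\bX(f_L)$ is a copy of $U$ plus an independent centred variable of bounded variance. Since $U$ is bounded and non-constant, Cram\'er's theorem rules out a Gaussian limit.

Now multiply the $j$-th term by $j+1$, and let $\alpha=s-d/2$. Then $M_m(\alpha m)<\infty$ for all $m$, and $\sigma(f_L)\asymp L^{-\alpha}\log L$ for non-zero $f\in C_c^\infty$. The same argument rules out a Gaussian limit. So the $\eps$ in Theorem \ref{t:hol} cannot be removed without a further hypothesis such as \eqref{e:two}.
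\end{example}

\begin{example}[Feller's condition cannot be omitted]\label{ex:renewal}
Let $\X$ be the stationary renewal process on $\R$ with gaps uniform on $[1,1+\delta]$, where $\delta=0.01$. Its renewal density $u$ is at most $1/\delta$ and tends to $\lambda<1$ exponentially fast \cite[Chapter VII]{Asm}. As $\rho_m=\lambda\prod u(x_{i+1}-x_i)$ for ordered points, the truncated correlations decay exponentially. So Assumption \ref{a:H} holds with $s=0$.

Let $f=0$ outside $[0,1+\delta]$, and let $f$ map each of $[0,\delta]$ and $[1,1+\delta]$ linearly onto $[0,1]$. On the event that $J=(\delta,1)$ contains no point, one or both of these two intervals contain exactly one point. Each of the three cases contributes a density of at most $\delta$ to the law of $\X(f)$. So this event contributes a measure $\nu$ on $[0,2]$ with density at most $0.03$, which is below the standard normal density there. On the other hand, a point in $J$ is the only point in $[0,1+\delta]$. Define $f$ on $J$ so that it pushes $\lambda\,\md x$ forward to the positive measure $N(0,1)-\nu$.

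Then $f\in L^2$ and $\X(f)$ is exactly standard normal. The constant sequence $f_n=f$ satisfies the central limit theorem but not \eqref{L}. We do not know whether \eqref{F} can be omitted for the two planar processes above.
\end{example}

\subsection{Multilinear cumulants of linear statistics}\label{s:cum}

Suppose that \eqref{e:sum} holds for given $m$ and $r$, and that $M_m(r(m-1))<\infty$. Let $u_i\in L^2\cap L^\infty$, and for each $x$ let $T_i(x,\cdot)$ be any polynomial of degree at most $r$. Then
\begin{equation}\label{e:sub}
\Lambda_m(u_1,\dots,u_m)=\int u_m(x)\int\prod_{i<m}\big(u_i(x+z_i)-T_i(x,z_i)\big)\,K_m(\md z)\,\md x .
\end{equation}
To see this, fix $x$ and subtract one polynomial at a time. Each subtraction changes the inner integral by an integral of the form \eqref{e:sum}, with integrand $O(\langle z\rangle^{r(m-1)})$. This vanishes, by truncating $H$ and dominated convergence. Formula \eqref{e:sub} takes the place of the cumulant reduction in \cite[Proposition 4.12]{KY}.

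No polynomial is subtracted from $u_m$. To compensate, we decompose the test functions by frequency and put the highest frequency last. A separation of high and low frequencies is also used in \cite{NS11}.

Fix an even $\chi\in C_c^\infty(B(0,1))$ with $\chi=1$ on $B(0,1/2)$. Let $\chi_0=1-\chi$ and $\chi_j(\xi)=\chi(2^{j-1}\xi)-\chi(2^j\xi)$ for $j\ge1$. Let $f^{(j)}$ have Fourier transform $\chi_j\hat f$. For $f\in L^2\cap L^\infty$ and $2\le p\le\infty$, we have $f=\sum_{j\ge0}f^{(j)}$ in $L^p$ and $\|f^{(j)}\|_p\le C\|f\|_p$. Also $\sum_j4^{-js}\|f^{(j)}\|_2^2\le C\|f\|_*^2$. For $j\ge1$, Bernstein's inequalities give
\begin{equation}\label{e:bern}
\|\partial^\beta f^{(j)}\|_p\le C2^{-j|\beta|}\|f^{(j)}\|_p,\qquad\|f^{(j)}\|_p\le C2^{-jd(1/2-1/p)}\|f^{(j)}\|_2 .
\end{equation}
Put $b_j(f)=2^{-jq_m/m}\|f^{(j)}\|_m$.

\begin{proposition}[Cumulant bound]\label{p:cum}
Under Assumption \ref{a:H}, for every sufficiently large $m$ there are numbers $\delta_j\downarrow0$ such that, for all $f_i\in L^2\cap L^\infty$,
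\[
|\Lambda_m(f_1,\dots,f_m)|\le C\prod_{i\le m}\|f_i\|_{(m)},\qquad\text{where }\ \|f\|_{(m)}^m=\sum_{j\ge0}\delta_j\,b_j(f)^m .
\]
\end{proposition}

\begin{proof}
If $s<d/2$, then $q_m<0$ for large $m$. By H\"older's inequality, $\|f\|_m\le\sum_j2^{jq_m/m}b_j(f)\le C\|f\|_{(m)}$ with $\delta_j=2^{jq_m/2}$. So \eqref{e:triv} suffices.

Let $s\ge d/2$ and put $\theta=q_m/(m-1)$. For $m>2+2s/d$ we have $0<\theta<s$. Let $r=\lfloor\theta\rfloor$ and $\gamma=r+1-\theta>0$. Then $S=o(|\xi|^{2r})$ and $r(m-1)\le q_m$, so Theorem \ref{t:sum} and \eqref{e:sub} apply. Define
\[
\delta_j=\int\langle z\rangle^{q_m}\min(1,2^{-j}\langle z\rangle)^\gamma\,|K_m|(\md z).
\]
These numbers decrease to $0$ by dominated convergence.

Let $u_i=f_i^{(j_i)}$. By symmetry we may assume that $j_1\ge\dots\ge j_m$. In \eqref{e:sub}, let $T_i(x,\cdot)$ be the Taylor polynomial of $u_i$ at $x$ of degree $r$ if $j_i\ge1$, and let $T_i=0$ if $j_i=0$. With $t=2^{-j_i}\langle z\rangle$,
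\[
\|u_i(\cdot+z_i)-T_i(\cdot,z_i)\|_m\le C\min(t^{r+1},t^r)\|u_i\|_m\le Ct^\theta\min(1,t)^\gamma\|u_i\|_m .
\]
For $t\le1$ this follows from the integral form of Taylor's remainder and \eqref{e:bern}. For $t\ge1$, which includes the case $j_i=0$, it follows by estimating each term separately.

Apply H\"older's inequality in $x$, and keep the factor $\min(1,t)^\gamma$ only for $i=1$. Since $\theta(m-1)=q_m$,
\begin{align*}
|\Lambda_m(u_1,\dots,u_m)|&\le C\delta_{j_1}2^{-\theta(j_1+\dots+j_{m-1})}\prod_{i\le m}\|u_i\|_m\\
&=C\delta_{j_1}2^{-\frac\theta m\sum_i(j_i-j_m)}\prod_{i\le m}b_{j_i}(f_i)\ \le\ Cw(j)\prod_{i\le m}\delta_{j_i}^{1/m}b_{j_i}(f_i),
\end{align*}
where $w(j)=2^{-\frac\theta m(\max_ij_i-\min_ij_i)}$. The last bound does not depend on the ordering of the indices. When any one index is fixed, the sum of $w$ over the others is bounded by a constant. Summing over $(j_1,\dots,j_m)$ and using H\"older's inequality with weight $w$ completes the proof.
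\end{proof}

Call a sequence $u_n\in L^2\cap L^\infty$ \emph{flat} if $\sup_n\|u_n\|_*<\infty$ and $\|u_n^{(j)}\|_\infty\to0$ for every fixed $j$.

\begin{lemma}\label{l:flat}
Under Assumption \ref{a:H}, the following hold for all large $m$.
\begin{enumerate}
\item If $u_n$ is flat, then $\|u_n\|_{(m)}\to0$.
\item If $v_n$ is bounded in $L^2\cap L^\infty$, then $\|v_n\|_{(m)}$ is bounded.
\end{enumerate}
Moreover, if $\sup_n\|f_n\|_*<\infty$ and $g_n=Df_n$ satisfies \eqref{F}, then $h_n=f_n-g_n$ is flat.
\end{lemma}

\begin{proof}
By \eqref{e:bern} and the value of $q_m$, we have $b_j(f)\le C2^{-js}\|f^{(j)}\|_2$ for $j\ge1$. Hence
\[\sum_{j>J}\delta_jb_j(f)^m\le C\delta_J\|f\|_*^m\qquad(J\ge0).\]
The finitely many remaining terms are controlled by $\|f^{(j)}\|_m^m\le\|f^{(j)}\|_2^2\|f^{(j)}\|_\infty^{m-2}$. This proves both numbered claims.

For the last claim, note that $g_n$ is bounded in $L^2$. Together with \eqref{F}, this gives
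\begin{equation}\label{e:conv}
\big\||\varphi|*|g_n|\big\|_\infty\to0\quad\text{for every }\varphi\in L^2,
\end{equation}
by splitting $\varphi$ at a large radius and applying the Cauchy--Schwarz inequality to each part. Now $h_n=\psi*f_n$, where $\psi=\delta_0-(\delta_0-\tau)^{*N}$ is a bounded function with compact support. So $h_n\in L^2\cap L^\infty$ and $\|h_n\|_*$ is bounded. Finally $h_n^{(j)}=\varphi_j*g_n$, where $\hat\varphi_j=\chi_j\hat\psi(1-\hat\tau)^{-N}\in L^2$, and \eqref{e:conv} applies.
\end{proof}

\subsection{Proofs of central limit theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:LF}]
Write $f_n=h_n+g_n$ as in Lemma \ref{l:flat}.

\step{1}{Sufficiency of \eqref{L}}
We have $\int_{B(x,1)}g_n^2\le C\eps^2+\int_{\{|g_n|>\eps\}}g_n^2$, so \eqref{F} holds. Choose $\eps_n\to0$ so slowly that $\|g_n\one_{|g_n|>\eps_n}\|_2\to0$. Then $u_n=h_n+g_n\one_{|g_n|\le\eps_n}$ is flat, and $\sigma(f_n-u_n)\to0$. By Proposition \ref{p:cum} and Lemma \ref{l:flat}, all cumulants of $\bX(u_n)$ of large order tend to zero. Lemma \ref{l:jan} gives part 1.

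\medskip
From now on $\X$ is a point process and \eqref{F} holds. Fix $A\ge1$, and put $v_n=g_n\one_{|g_n|\le A}$ and $w_n=g_n-v_n$.

\step{2}{The cumulants of $\bX(v_n)$}
We claim that
\begin{equation}\label{e:poi}
\Lambda_m(v_n,\dots,v_n)=\lambda\int v_n^m+o(1)\qquad\text{for each }m\ge3 .
\end{equation}
The main term comes from the one-block partition in \eqref{e:part}. A partition with $\ell\ge2$ blocks, of sizes $a_1\le\dots\le a_\ell$, contributes at most
\[
\iint|v_n(x)|^{a_\ell}\prod_{i<\ell}|v_n(x+z_i)|^{a_i}\,|k(z)|\,\md z\,\md x,\qquad k(z)=\rho_\ell^T(z,0)\in L^1 .
\]
This is at most $\|k\|_1\|v_n\|_m^m$. By approximation in $L^1$, it suffices to show that it tends to zero when $k$ is the indicator of $B(0,R)^{\ell-1}$. In that case it is at most $A^m\int|v_n|^{a_\ell}V_n^{\ell-1}$, where $V_n=\one_{B(0,R)}*|v_n|$. Both $v_n$ and $V_n$ are bounded in $L^2\cap L^\infty$, and $\|V_n\|_\infty\to0$ by \eqref{e:conv}. Since $m\ge3$, we have $a_\ell+\ell-1\ge3$. So the integral is $O(\|V_n\|_\infty)$, which proves \eqref{e:poi}.

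\step{3}{Adding the flat part}
We show that for each $t$,
\begin{equation}\label{e:accA}
\E e^{it\bX(h_n+v_n)}-\exp\Big(-\frac{t^2}2\sigma^2(h_n+v_n)+\lambda\int\Psi(tv_n)\Big)\to0 .
\end{equation}
It suffices to prove this along a further subsequence of any given subsequence. All moments of $\bX(h_n)$ are bounded, by Lemma \ref{l:jan}, and so are those of $\bX(v_n)$, by \eqref{e:triv}. We may thus assume that $(\bX(h_n),\bX(v_n))\to(Y,Z)$ in distribution and in all joint moments.

By \eqref{e:poi}, for $m\ge3$ the $m$-th cumulant of $Z$ is $c_m=\lim\lambda\int v_n^m$, and $|c_m|\le CA^m$. By Proposition \ref{p:cum} and Lemma \ref{l:flat}, every joint cumulant of large order that involves $Y$ is zero. The cumulant series of $(Y,Z)$ is therefore entire, and
\[
\E e^{aY+bZ}=e^{P(a,b)+G(b)}\qquad(a,b\in\mathbb C).
\]
Here $e^{G(b)}=\E e^{bZ}$, and $P$ is a real polynomial with $P(0,b)=0$.

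For real $b$, the function $a\mapsto e^{P(a,b)}$ is the moment generating function of $Y$ under the law tilted by $e^{bZ}$. Marcinkiewicz's theorem gives $P(a,b)=a^2P_2(b)+aP_1(b)$ for some polynomials $P_1,P_2$. For all complex $a,b$,
\[
\re\big(P(a,b)+G(b)\big)\le P(\re a,\re b)+G(\re b).
\]
Letting $a\to\infty$ along the imaginary axis gives $\re P_2\ge0$ on $\mathbb C$, so $P_2$ is constant. Letting $a\to\pm\infty$ along the real axis then gives $\re P_1(b)=P_1(\re b)$. The left side is harmonic, so $P_1$ is affine.

Hence $P$ has total degree at most two, and $Y+Z$ has the same cumulants of order $m\ge3$ as $Z$. Also $\lambda\int\Psi(tv_n)\to\sum_{m\ge3}c_m(it)^m/m!$ by dominated convergence. This proves \eqref{e:accA}.

\step{4}{Removing the truncation}
We have $\|w_n\|_1\le\|g_n\|_2^2/A\le C/A$. We claim that
\begin{equation}\label{e:var}
\sigma^2(f_n)=\sigma^2(h_n+v_n)+\lambda\|w_n\|_2^2+o(1).
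\end{equation}
The covariance of $\bX(u)$ and $\bX(w_n)$ is $\int(K_2*u)w_n$. For each $j$, $\|K_2*h_n^{(j)}\|_\infty\to0$ by flatness. For $j\ge1$, Bernstein's inequality and $S\le C\min(1,|\xi|)^s$ also give
\[\|K_2*h_n^{(j)}\|_\infty\le C2^{-jd/2}\|K_2*h_n^{(j)}\|_2\le C2^{-jd/2}\|h_n\|_* .\]
So $\|K_2*h_n\|_\infty\to0$, and $\cov(\bX(h_n),\bX(w_n))\to0$.

Next, $K_2=\lambda\delta_0+k$ with $k\in L^1$. For any decomposition $k=k'+k''$ with $k'\in L^1\cap L^2$,
\[
\int(|k|*|g_n|)\,|w_n|\le\big\||k'|*|g_n|\big\|_\infty\|w_n\|_1+\|k''\|_1\|g_n\|_2^2 .
\]
By \eqref{e:conv}, and because $\|k''\|_1$ can be made arbitrarily small, the left side tends to zero. Since $v_nw_n=0$, we get $\cov(\bX(v_n),\bX(w_n))\to0$ and $\sigma^2(w_n)=\lambda\|w_n\|_2^2+o(1)$. This proves \eqref{e:var}.

Now $\E|\bX(w_n)|\le2\lambda\|w_n\|_1$, so the characteristic functions in \eqref{e:acc} and \eqref{e:accA} differ by $O(1/A)$. Moreover
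\[
\int\Psi(tg_n)=\int\Psi(tv_n)+\frac{t^2}2\|w_n\|_2^2+O(|t|\,\|w_n\|_1).
\]
By \eqref{e:var}, the exponents in \eqref{e:acc} and \eqref{e:accA} differ by $O(1/A)+o(1)$. They are bounded uniformly in $A$ and $n$, because $|\Psi(y)|\le y^2$. Letting $n\to\infty$ and then $A\to\infty$ proves part 2.

\step{5}{Necessity of \eqref{L}}
Suppose that \eqref{F} holds and $\bX(f_n)\xrightarrow{d}N(0,\sigma^2)$. Taking absolute values in \eqref{e:acc} at $t=1$ gives $\int(\cos g_n-1+g_n^2/2)\to0$. The integrand is non-negative, and is at least $c_\eps g_n^2$ where $|g_n|>\eps$. So \eqref{L} holds. With part 1, this proves part 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sob}]
Put $F_L=L^{s-d/2}f_L$. Then
\begin{equation}\label{e:scale}
\|F_L\|_*^2=(2\pi)^{-d}\int|\hat f(\xi)|^2\min(L,|\xi|)^{2s}\,\md\xi,
\end{equation}
which is bounded in $L$. By dominated convergence, $\sigma^2(F_L)$ tends to the stated variance.

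It remains to verify \eqref{L}. Split $\hat f$ at $|\xi|=R$, and correspondingly write $DF_L=g'+g''$. By \eqref{e:scale}, $\|g''\|_2^2\le C\int_{|\xi|>R}|\hat f|^2|\xi|^{2s}$. The function $g'$ is bounded in $L^2$ and has spectrum in $\{|\xi|\le R/L\}$, so $\|g'\|_\infty\to0$. Once $\|g'\|_\infty\le\eps/2$, the integral in \eqref{L} is at most $4\|g''\|_2^2$. Let $L\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hol}]
Let $\kappa$ be the least integer $k$ with $0\le k<\alpha$ and $\liminf L^{2k-d}\sigma^2(f_L)>0$. If there is no such integer, let $\kappa=\alpha$. In either case $f\in\cC^\kappa$ and
\[\sigma(f_L)\ge cL^{-\kappa+\eps'}\quad\text{for large }L,\qquad\eps'=\min(\eps,d/2).\]

Suppose $\kappa>0$ and put $r=\lceil\kappa\rceil-1$. By the choice of $\kappa$, $\liminf L^{2r-d}\sigma^2(f_L)=0$, so Theorem \ref{t:sum} applies. Use \eqref{e:sub} with the Taylor polynomials of $f_L$ of degree $r$. The remainders are at most $C(|z|/L)^\kappa$, so
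\[
|\Lambda_m(f_L,\dots,f_L)|\le C\|f_L\|_1L^{-\kappa(m-1)}M_m(\kappa(m-1))=O(L^{d-\kappa(m-1)}).
\]
For $\kappa=0$ the same bound follows from \eqref{e:triv}. The $m$-th cumulant of $\bX(f_L)/\sigma(f_L)$ is therefore $O(L^{d+\kappa-m\eps'})$, and Lemma \ref{l:jan} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sharp}]
By \eqref{e:two} and Theorem \ref{t:LF}, it suffices to verify \eqref{L} for $g=Df_L/\sigma(f_L)$.

(a) Take $N\ge\alpha/2$. The operator $D$ is convolution with a compactly supported finite measure, and it annihilates polynomials of degree less than $2N$. Taylor's formula gives $\|g\|_\infty\le CL^{-\alpha}/\sigma(f_L)\to0$.

(b) The right side of \eqref{e:scale} increases with $L$ and is comparable to $L^{2s-d}\sigma^2(f_L)$. If it tends to infinity, (a) applies. Otherwise $f\in H^s$ and $\sigma(f_L)\asymp L^{d/2-s}$, and \eqref{L} was verified in the proof of Theorem \ref{t:sob}.

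(c) Convolution with a finite measure is bounded on weak $L^p$, so $\|g\|_{p,\infty}\le CL^{d/p}/\sigma(f_L)\to0$. As $p>2$, we have $\int_{\{|g|>\eps\}}g^2\le C\eps^{2-p}\|g\|_{p,\infty}^p\to0$.
\end{proof}

\end{document}
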